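\documentclass[letterpaper,12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\def\Br{{\rm Br}}
\def\Pic{{\rm Pic}}
\def\Gal{{\rm Gal}}
\def\Hom{{\rm Hom}}
\def\cores{{\rm cores}}
\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\H{{\rm H}}
\def\s{{\rm s}}
\def\et{{\rm{\acute et}}}
\def\nr{{\rm nr}}
\def\lra{\longrightarrow}

\title{Unramified cohomology of generic diagonal hypersurfaces via pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Colliot-Th\'el\`ene and Skorobogatov showed that the unramified cohomology
of the generic diagonal hypersurface in $\P^n$ reduces to that of the ground field
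in degrees $i\leq\min(3,n-1)$. We give a short proof of this by letting only one
coefficient vary.
\end{abstract}

\section{Introduction}

Let $k$ be a field and let $k_\s$ be a separable closure of $k$. Throughout, $\mu$ is a
finite $\Gal(k_\s/k)$-module, or equivalently a finite \'etale commutative group
$k$-scheme, whose order $N$ is invertible in $k$. We put $\mu(-1)=\Hom(\mu_N,\mu)$.
Cohomology groups of negative degree are zero.

Let $V$ be a smooth integral variety over a field $F\supset k$, and let $V^{(r)}$ be its
set of codimension $r$ points. Each $x\in V^{(1)}$ has a residue map
$$\partial_x\colon\H^i(F(V),\mu)\lra\H^{i-1}(F(x),\mu(-1)).$$
For $i\geq 0$, the classes killed by every $\partial_x$ form the unramified cohomology
group $\H^i_\nr(V,\mu)$.

Fix a positive integer $d$ invertible in $k$. For $n\geq 1$ put
$K_n=k(a_1,\ldots,a_n)$, where the $a_j$ are independent variables, and let
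$X_n\subset\P^n_{K_n}$ be the generic diagonal hypersurface
$$x_0^d+a_1x_1^d+\ldots+a_nx_n^d=0.$$
Colliot-Th\'el\`ene and Skorobogatov \cite[Thms.~4.4, 4.8]{CTS24} proved that
$$\H^i(K_n,\mu)\lra\H^i_\nr(X_n,\mu)$$
is bijective for $i\leq 3$ and $n\geq i+1$. This note gives a simpler proof of their
theorem, for all $k$, $d$ and $\mu$ as above; see Theorem \ref{main}. The
consequence for the Brauer group (Corollary \ref{Br}) was first found in characteristic
zero by Gvirtz-Chen and Skorobogatov \cite{GS}, using the topology of the Fermat surface.

The proof in \cite{CTS24}, which grew out of a suggestion of M.~Florence, compares
residues on the space of all coefficients with residues on the total space of the
family, a rational variety. We keep this idea. Like \cite{CTS24}, we treat smooth fibres by the
Lefschetz theorems and view singular fibres as cones over $X_{n-1}$.

The new step is to absorb $a_1,\ldots,a_{n-1}$ into the ground field, so that the base of
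the family becomes the affine line. On a line, any finite collection of residues is realised
by a cohomology class, by Faddeev's exact sequence. Thus there is no need to study fibres
over points of codimension 2, to construct a map of Bloch--Ogus complexes, or to know that
this complex is exact in the middle for $\A^n$. The separate treatment of degree 1 by Picard groups
and Galois descent also disappears: a single induction, starting from the obvious case $i=0$,
covers all degrees. Comparison with Faddeev's sequence is a classical way to compute vertical
Brauer groups, see \cite[Ch.~11]{CTS21}, and Faddeev reciprocity is applied in
\cite[\S 5]{CTS24} to a different family of surfaces.

Section \ref{res} lists the properties of residues that we need. Section \ref{hyp}
deals with arbitrary smooth hypersurfaces in degrees at most 2. The theorem is proved in
Section \ref{gen}. No result of \cite{CTS24} is used.

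\section{Residues and the Faddeev sequence}\label{res}

We use three standard facts. They hold for every $\mu$ and every field $F\supset k$; see
\cite[Part I, Ch.~II]{S03} and \cite[(1.1), (1.11), (2.1), (2.2), (2.5)]{R96}.

\begin{itemize}
\item[(R1)] Residues commute with restriction along an extension of discretely valued
fields of ramification index 1. The residue of a class vanishes if the class comes from a
subfield on which the valuation is trivial.

\item[(R2)] Let $V$ be a smooth integral $F$-variety and $\alpha\in\H^i(F(V),\mu)$. Almost all
$\partial_x\alpha$ are zero, and for each $z\in V^{(2)}$ we have
$\sum_x\partial^x_z(\partial_x\alpha)=0$. Here $x$ runs over the points of $V^{(1)}$ whose
closure contains $z$, and $\partial^x_z$ is a homomorphism which is the usual residue
at $z$ whenever the closure of $x$ is regular at $z$.

\item[(R3)] (Faddeev) The following sequence, where $c$ runs over the closed points of $\A^1_F$,
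is exact:
$$0\lra\H^i(F,\mu)\lra\H^i(F(t),\mu)\stackrel{(\partial_c)}\lra
\bigoplus_c\H^{i-1}(F(c),\mu(-1))\lra 0.$$
\end{itemize}

They imply the well-known homotopy invariance of unramified cohomology.

\begin{lem}\label{line}
If $L$ is the total space of a line bundle on a smooth integral $F$-variety $V$, then
$\H^i_\nr(V,\mu)\to\H^i_\nr(L,\mu)$ is bijective. In particular,
$\H^i(F,\mu)\to\H^i_\nr(\A^n_F,\mu)$ is bijective for all $n$.
\end{lem}
{\em Proof.} By (R3), a class is unramified on the generic fibre $\A^1_{F(V)}$ if and only if
it comes from some $\beta\in\H^i(F(V),\mu)$, and then $\beta$ is unique. The other
codimension 1 points of $L$ are the generic points of the fibres $\A^1_{F(x)}$, for
$x\in V^{(1)}$. By (R1), the residue at such a point is the image of $\partial_x\beta$ in
$\H^{i-1}(F(x)(t),\mu(-1))$. By (R3), this image is zero if and only if $\partial_x\beta=0$.
\hfill$\Box$

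\section{Smooth hypersurfaces in degrees at most 2}\label{hyp}

Here we need purity and the two Lefschetz theorems, in the following form.

\begin{itemize}
\item[(P)] For a smooth integral $F$-variety $V$, the map
$\H^j_\et(V,\mu)\to\H^j_\nr(V,\mu)$ is bijective for $j\leq 1$, and the Gysin maps $g_x$
give an exact sequence
$$\bigoplus_{x\in V^{(1)}}\H^0(F(x),\mu(-1))\stackrel{(g_x)}\lra\H^2_\et(V,\mu)\lra
\H^2_\nr(V,\mu)\lra 0.$$
See \cite[\S\S 3.3, 3.4]{CT95} and \cite[\S 2.3]{CTS21}. Gysin maps commute with corestriction
along finite \'etale covers. For $u\in\H^0(F,\mu(-1))$ we have $g_x(u)=[D]\cup u$, where
$[D]\in\H^2_\et(V,\mu_N)$ is the class of the closure $D$ of $x$.

\item[(L1)] For a smooth hypersurface $V\subset\P^n_F$ and $q<\dim(V)$, the map
$\H^q_\et(\P^n_{F_\s},\mu)\to\H^q_\et(V_{F_\s},\mu)$ is bijective \cite[Cor.~B.6]{K}.

\item[(L2)] The Picard group of a smooth projective hypersurface of dimension at least 3, over any
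field, is generated by ${\mathcal O}(1)$ \cite[XII, Cor.~3.7]{SGA2}.
\end{itemize}

The next statement can be found in \cite[\S 3]{CTS24}, where injectivity in degree 2 is deduced from
the theory of the elementary obstruction. A standard corestriction argument gives injectivity
and surjectivity together.

\begin{prop}\label{smooth}
Let $V\subset\P^n_F$ be a smooth hypersurface. If $0\leq j\leq 2$ and $j<\dim(V)$, then
$\H^j(F,\mu)\to\H^j_\nr(V,\mu)$ is bijective.
\end{prop}
{\em Proof.} Let $h\in\H^2_\et(V,\mu_N)$ be the class of ${\mathcal O}(1)$. By (L1), for $q\leq j$ the
group $\H^q_\et(V_{F_\s},\mu)$ is $\mu$ if $q=0$, zero if $q=1$, and isomorphic to $\mu(-1)$ via
cup-product with $h$ if $q=2$. For $j\leq 1$ the Hochschild--Serre spectral sequence gives
$\H^j(F,\mu)\cong\H^j_\et(V,\mu)$, and we conclude by (P).

For $j=2$ it gives an exact sequence
$$0\lra\H^2(F,\mu)\lra\H^2_\et(V,\mu)\lra\H^0(F,\mu(-1)),$$
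whose last map has the section $u\mapsto h\cup u$. Therefore
$$\H^2_\et(V,\mu)=\H^2(F,\mu)\oplus\big(h\cup\H^0(F,\mu(-1))\big).$$
The second summand vanishes at the generic point of $V$, since $h$ does. By (P), it remains to show
that this summand contains $g_x(u)$ for all $x\in V^{(1)}$ and $u\in\H^0(F(x),\mu(-1))$.

Let $E$ be the separable closure of $F$ in $F(x)$. This is a finite extension of $F$, and
$u\in\H^0(E,\mu(-1))$. The inclusion $E\subset F(x)$ defines a point $y$ of $V_E$ above $x$ with
the same residue field as $x$. By (L2), the closure of $y$ has class $rh$ for some $r\in\Z$. The
projection formula now gives
$$g_x(u)=\cores_{V_E/V}(g_y(u))=\cores_{V_E/V}(rh\cup u)=h\cup\cores_{E/F}(ru),$$
as required. \hfill$\Box$

\section{Generic diagonal hypersurfaces}\label{gen}

\subsection{Fibrations over the affine line}

\begin{prop}\label{pencil}
Let $W$ be an integral $F$-variety and let $W\to\A^1_F$ be a smooth surjective morphism with integral
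fibres. Write $K=F(t)$ for the function field of $\A^1_F$. Let $i\geq 1$ and assume that

\smallskip

{\rm (a)} $\H^i(F,\mu)\to\H^i_\nr(W,\mu)$ is bijective;

{\rm (b)} $\H^{i-1}(F(c),\mu(-1))\to\H^{i-1}_\nr(W_c,\mu(-1))$ is bijective for every closed point
$c\in\A^1_F$.

\smallskip

\noindent Then $\H^i(K,\mu)\to\H^i_\nr(W_K,\mu)$ is bijective.
\end{prop}
{\em Proof.} The codimension 1 points of $W$ are those of the generic fibre $W_K$ together with the generic
points of the closed fibres $W_c$. Let $\alpha\in\H^i_\nr(W_K,\mu)$ and let $z\in W_c^{(1)}$. Among
the prime divisors of $W$ through $z$, only $W_c$ can carry a non-zero residue of $\alpha$. By (R2),
this residue is unramified at $z$. So we have a diagram with exact rows
$$\xymatrix@C=14pt{
0\ar[r]&\H^i_\nr(W,\mu)\ar[r]&\H^i_\nr(W_K,\mu)\ar[r]&\bigoplus_c\H^{i-1}_\nr(W_c,\mu(-1))&\\
0\ar[r]&\H^i(F,\mu)\ar[r]\ar[u]^\cong&\H^i(K,\mu)\ar[r]\ar[u]&
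\bigoplus_c\H^{i-1}(F(c),\mu(-1))\ar[r]\ar[u]^\cong&0}$$
whose bottom row is (R3). It commutes by (R1), because the fibres are reduced. The outer vertical
maps are bijective by (a) and (b). Hence the last map of the top row is surjective, and the
five lemma applies. \hfill$\Box$

\subsection{Induction on the degree}

The hypersurface $X_n$ is smooth because $d$ is invertible in $k$. Its equation is linear in $a_n$
with coprime coefficients, so $X_n$ is integral by Gauss's lemma.

\begin{theo}\label{main}
Let $k$ be a field, let $d$ be a positive integer invertible in $k$, and let $\mu$ be a finite
\'etale commutative group $k$-scheme of order invertible in $k$. If $0\leq i\leq 3$ and
$n\geq i+1$, then the natural map
$$\H^i(K_n,\mu)\lra\H^i_\nr(X_n,\mu)$$
is an isomorphism.
\end{theo}
{\em Proof.} We argue by induction on $i$, for all $n$ and $\mu$ at once. Solving the equation of $X_n$ for
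$a_n$ shows that $K_n(X_n)$, like $K_n$, is purely transcendental over $k$. So for $i=0$ both groups
are equal to $\mu(k)$.

Now let $i\geq 1$, so that $n\geq 2$. Put $F=K_{n-1}$ and $t=a_n$. Define
$W\subset\P^n_F\times_F\A^1_F$ by
$$x_0^d+a_1x_1^d+\ldots+a_{n-1}x_{n-1}^d+t\,x_n^d=0,\qquad
(x_0,\ldots,x_{n-1})\neq(0,\ldots,0).$$
The second condition removes just one point, namely the vertex $(0:\ldots:0:1)$ of the fibre at $t=0$.
The projection $W\to\A^1_F$ is smooth by the Jacobian criterion. Its generic fibre is $X_n$, so $W$
is integral. We check the remaining hypotheses of Proposition \ref{pencil}.

\smallskip

{\em The total space.} On the open subset $x_n\neq 0$ of $W$ the equation expresses $t$ as a
polynomial in the $x_j/x_n$, so this subset is isomorphic to $\A^n_F\setminus\{0\}$. As $n\geq 2$, it
contains all codimension 1 points of $\A^n_F$. We obtain maps
$$\H^i(F,\mu)\lra\H^i_\nr(W,\mu)\hookrightarrow\H^i_\nr(\A^n_F,\mu)$$
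whose composition is bijective by Lemma \ref{line}. This proves (a).

\smallskip

{\em The fibres at $c\neq 0$.} Here $W_c\subset\P^n_{F(c)}$ is a smooth hypersurface of dimension
$n-1\geq i\geq 1$. It is therefore integral, and (b) is Proposition \ref{smooth} with $j=i-1\leq 2$.

\smallskip

{\em The fibre at $c=0$.} Forgetting $x_n$ makes $W_0$ a line bundle over $X_{n-1}$, with fibre
coordinate $x_n/x_j$ above the open set $x_j\neq 0$. Thus $W_0$ is integral. The induction hypothesis for
$(i-1,n-1,\mu(-1))$ and Lemma \ref{line} give isomorphisms
$$\H^{i-1}(F,\mu(-1))\stackrel{\sim}\lra\H^{i-1}_\nr(X_{n-1},\mu(-1))
\stackrel{\sim}\lra\H^{i-1}_\nr(W_0,\mu(-1)),$$
which proves (b).

\smallskip

Since $F(t)=K_n$, the theorem follows from Proposition \ref{pencil}. \hfill$\Box$

\begin{cor}\label{Br}
If $n\geq 3$ and $m$ is invertible in $k$, then $\Br(K_n)[m]\to\Br(X_n)[m]$ is an isomorphism.
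\end{cor}
{\em Proof.} Take $i=2$ and $\mu=\mu_m$, and recall that $\H^2_\nr(X_n,\mu_m)=\Br(X_n)[m]$, see
\cite[\S 4.2]{CT95}. \hfill$\Box$

\begin{rem}{\rm
The theorem does not extend to $i=4$. Take $k=\R$, $d=2$, $n=5$ and $\mu=\Z/2$. Let
$E=K_5(\sqrt{a_1},\ldots,\sqrt{a_5})$ and $\phi=1+\sum_j\sqrt{a_j}$. The polynomial
$$P=N_{E/K_5}(\phi)=\prod(1\pm\sqrt{a_1}\pm\ldots\pm\sqrt{a_5})$$
is negative at $a_1=\ldots=a_5=1/16$, where exactly one factor is negative and none is zero.
So $P<0$ for some ordering of $K_5$, and the symbol $(-1,-1,-1,P)\in\H^4(K_5,\Z/2)$ is non-zero.
In $E(X_5)$, however, $-1$ is a sum of five squares. Hence the Pfister form
$\langle 1,1\rangle^{\otimes 3}$ is isotropic over $E(X_5)$, and $(-1,-1,-1)$ vanishes there. The
image of our symbol in $\H^4(K_5(X_5),\Z/2)$ is the corestriction of $(-1,-1,-1,\phi)$ from
$E(X_5)$, so it is zero.}
\end{rem}

\end{document}
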